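\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}^1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lti}{L^{2,\infty}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}

\title{Sharp Lorentz Space Estimates and Stability for the Ginzburg-Landau Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp form of the Serfaty-Tice inequality between the two-dimensional Ginzburg-Landau energy and the $\lti$ norm of $\nabla_A u$. The squared norm enters with the optimal coefficient $1/2$ and an optimal logarithmic correction, and there is no error quadratic in the degrees. We also prove a stability theorem for the underlying vortex balls lower bound. If the total degree is $D$, then $\nabla_A u$ is close in $L^2$ to the field of $D$ radial vortices of degree $\pm1$ with disjoint supports, with a squared error linear in the energy excess. The constants are universal, a magnetic field is allowed, and the estimates localize to each ball.
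\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $\Omega\subset\R^2$ be bounded and open, let $\ep>0$, and let $u:\Omega\to\mathbb{C}$ and $A:\Omega\to\R^2$ be locally Lipschitz. We write
\[
\rho=|u|,\quad h=\curl A,\quad \nabla_Au=\nabla u-iAu,\quad W=\frac{(1-\rho^2)^2}{4\ep^2},\quad e_\ep=\frac12|\nabla_Au|^2+W,
\]
and
\[
F^r_\ep(U)=\int_U e_\ep+\frac{r^2}{2}h^2,\qquad F_\ep(|u|,\Omega)=\int_\Omega\frac12|\nabla\rho|^2+W .
\]
The Ginzburg-Landau free energy of superconductivity is $F_\ep^1(\Omega)$, and $A\equiv0$ gives the functional studied in \cite{bbh}. Background on both can be found in \cite{ss}.

The construction of Jerrard \cite{j} and Sandier \cite{sa} encloses the zeroes of $u$ in disjoint balls $B$ whose radii add up to a prescribed $r$. If $d_B$ are the degrees and $D=\sum|d_B|$, the union $V$ of the balls carries energy at least $\pi D(\log\frac{r}{\ep D}-C)$. Our subject is what the excess over this bound says about $\nabla_Au$, in particular about the norm
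\[
\|f\|_{\lti(V)}=\sup_{E\subset V,\ |E|>0}|E|^{-1/2}\int_E|f| .
\]

Serfaty and Tice \cite{st} showed that the excess controls $\int_V|\nabla_Au-iuG|^2$, where $G$ is a vector field assembled from the annuli of the construction. By estimating $G$ they obtained their main result \cite[Theorem 2]{st}:
\begin{equation}\label{old}
F_\ep^r(V)+\pi\sum d_B^2\ \ge\ c\,\|\nabla_Au\|^2_{\lti(V)}+\pi D\Big(\log\frac{r}{\ep D}-C\Big).
\end{equation}
Their proof gives $c\approx1/951$. They also observed \cite[Section 7]{st} that Jerrard's version of the construction localizes their $L^2$ estimate to each ball, but that their control of $\|G\|_{\lti}$ is then lost.

Tice \cite{t} carried these estimates over to the energy with an applied field. Serfaty and Tice \cite{st2} later treated the Coulombian renormalized energy of $n$ point charges, all equal to $+1$. There they obtain $\|G\|^2_{\lti}\le Cn$, and an $L^2$ estimate with a coefficient arbitrarily close to $1/2$. That argument counts the initial balls, whose number in the Ginzburg-Landau setting is not controlled by $D$. Weak Lebesgue estimates for general target manifolds are due to Monteil, Rodiac and Van Schaftingen \cite{mrv1,mrv2}, and for $p$-harmonic maps to Van Schaftingen and Van Vaerenbergh \cite{vv}. In another direction, Jerrard and Spirn \cite{js1,js2} describe configurations of small excess very precisely, assuming that the Jacobian is already close to that of one or several separated unit vortices; see \cite{cj} for the magnetic case.

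Here we find the sharp form of \eqref{old}, and we show that $G$ can be taken to consist of exactly $D$ radial unit vortices. No assumption is made on the number, signs or spacing of the zeroes of $u$. To our knowledge both results are new even when $A\equiv0$.

\subsection{Heuristics for vortices and walls}

A radial vortex of degree $\pm1$ on the annulus $\ep<|x|<r/D$ has $|\nabla u|\approx1/|x|$. Thus $D$ disjoint copies have energy about $\pi D\log\frac r{\ep D}$ and squared $\lti$ norm about $4\pi D$. This suggests that every configuration with small excess looks like these $D$ copies, and that errors should be linear in $D$.

Now take $D=1$ and ask how cheaply the norm can be raised to a large value $N$. By the Cauchy-Schwarz inequality the set $E$ realizing the norm costs at least $N^2/2$, with equality when $|\nabla u|$ is a constant $t$ on $E$. We may shape $E$ as a wall of width $1/t$ and length $N^2/t$ issuing from the vortex, and let the phase turn across it. The usual cost of the scales between $1/t$ and $N^2/t$, namely $\pi\log N^2$, is then saved. We will see that no larger saving is possible.

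\subsection{Main results}

Throughout, $C$ denotes a universal constant that may change from line to line. We set $\Omega_\ep=\{x\in\Omega:\dist(x,\partial\Omega)>\ep\}$ and $x^\perp=(-x_2,x_1)$, and we write $r(B)$ for the radius of a ball $B$.

\begin{thm}[Stability of the lower bound]\label{T1}
There is a universal constant $C_0$ such that, whenever $0<\delta\le1/4$ and $r>C_0\ep\delta^{-2}F_\ep(|u|,\Omega)$, there is a finite collection $\B$ of disjoint closed balls with the following properties.

1. $\sum_{B\in\B}r(B)=r$.

2. $\{x\in\Omega_\ep:|\rho(x)-1|\ge\delta\}\subset V:=\Omega_\ep\cap\bigcup_{B\in\B}B$.

3. Put $d_B=\deg(u,\partial B)$ if $B\subset\Omega_\ep$ and $d_B=0$ otherwise. Suppose that $D=\sum|d_B|\neq0$, and define the excess
\[
X=F_\ep^r(V)-\pi D\Big(\log\frac{r}{\ep D}-9\Big).
\]
Then $X\ge D$. Moreover there are zeroes $a_1,\dots,a_D$ of $u$, not necessarily distinct, signs $\sigma_k=\pm1$ and radii $r_k\in[0,r/D]$ as follows. Each $B$ contains $a_k$ for exactly $|d_B|$ indices $k$, and these $\sigma_k$ have the sign of $d_B$. The open discs $B(a_k,r_k)$ are pairwise disjoint and lie in $V$. The field
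\begin{equation}\label{Gdef}
G(x)=\sum_{k=1}^D\sigma_k\frac{(x-a_k)^\perp}{|x-a_k|^2}\,\one_{\{\ep<|x-a_k|<r_k\}}
\end{equation}
satisfies
\begin{equation}\label{stab}
Q:=\int_V\Big(|\nabla_Au-iuG|^2+W+r^2h^2\Big)+\sum_{k=1}^D\log\frac{\ep+r/D}{\ep+r_k}\ \le\ CX.
\end{equation}
\end{thm}

The hypotheses of \cite{st} are the special case $F_\ep(|u|,\Omega)\le\ep^{\alpha-1}$, $\delta=\ep^{\alpha/4}$, $C\ep^{\alpha/2}<r<1$ with $\ep$ small, although our balls are not the same as theirs. The field of \cite{st} depends on the whole history of the construction, and the bound for its norm involves the energy and $\sum d_B^2$. The field \eqref{Gdef} is described by $D$ signed points and $D$ radii, and plainly $\|G\|_{\lti}^2\le4\pi D$. The last sum in \eqref{stab} says that most of the $r_k$ are of the maximal order $r/D$ when $X=O(D)$. We have not tried to optimize the constant in \eqref{stab}.

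For the Lorentz norm, on the other hand, the constants can be made sharp. This is our main result.

\begin{thm}[Sharp Lorentz norm bound]\label{T2}
In the setting of Theorem \ref{T1}, with $D\ne0$, the norm $N=\|\nabla_Au\|_{\lti(V)}$ satisfies
\begin{equation}\label{sharp}
F_\ep^r(V)\ \ge\ \frac12N^2+\pi D\Big(\log\frac{r}{\ep\,(D+N^2)}-17\Big).
\end{equation}
In particular, for every $\eta\in(0,1]$,
\begin{equation}\label{eta}
F_\ep^r(V)\ \ge\ \frac{1-\eta}2N^2+\pi D\Big(\log\frac{\eta r}{\ep D}-19\Big).
\end{equation}
Both inequalities remain true when $V$ is replaced by $\Omega$ in $F^r_\ep(V)$ and in $N$.
\end{thm}

So \eqref{old} holds for every $c<1/2$ and without the term $\sum d_B^2$. Proposition \ref{opt} below shows that it fails for $c=1/2$.

Theorem \ref{T1} also gives estimates from both sides in the whole Lorentz scale. Let $f^*$ be the decreasing rearrangement of $|f|$, and let $\|f\|_{L^{2,q}}$ be the norm of $m\mapsto m^{-1/2}\int_0^mf^*$ in $L^q((0,\infty),dm/m)$. For $q=\infty$ this is the norm used above.

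\begin{cor}\label{scale}
In the setting of Theorem \ref{T2}, suppose that $L=\log\frac r{\ep D}>0$. Then for all $q\in[2,\infty]$,
\[
\Big|\,\|\nabla_Au\|_{L^{2,q}(V)}-2\sqrt{\pi D}\,(2L)^{1/q}\Big|\le C\sqrt X,
\qquad\text{and}\qquad N\ge2\sqrt{\pi D}-C\sqrt{X/L}.
\]
\end{cor}

The lower bounds $N^2\gtrsim D$ in \cite{st,t} assume that $|\nabla_Au|\le C/\ep$. This one does not, and it has the constant of the model configuration. A related bound for a fixed map with point singularities is in \cite[Section 2]{vv}.

The next result shows that localization and Lorentz control can be had together.

\begin{thm}[Localization]\label{T3}
In the setting of Theorem \ref{T2} there are weights $w_B\in[0,2r(B)]$ with
\begin{equation}\label{weights}
\sum_{B\in\B}w_B=r,\qquad \ep+\frac{w_B}{|d_B|}\ge\frac{r}{CX}\quad\text{if }d_B\neq0,
\end{equation}
that have the following property. For any $\B'\subset\B$, put
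\[
V'=\Omega_\ep\cap\bigcup_{B\in\B'}B,\qquad D'=\sum_{B\in\B'}|d_B|,\qquad r'=\sum_{B\in\B'}w_B .
\]
If $D'\ne0$, then item 3 of Theorem \ref{T1} and inequalities \eqref{sharp}, \eqref{eta} hold with $(\B',V',D',r')$ in place of $(\B,V,D,r)$. In particular they hold in each single ball of nonzero degree.
\end{thm}

Finally, Theorems \ref{T1} and \ref{T2} are both optimal up to universal constants.

\begin{prop}[Optimality]\label{opt}
1. In the setting of Theorem \ref{T1}, suppose that $r\ge\ep D>0$. For any signs $\sigma_k$ and any $D$ disjoint discs $B(a_k,r_k)\subset V$ with $r_k\le r/D$, the quantity $Q$ of \eqref{stab} satisfies $X\le C(D+Q)$.

2. Let $\Omega$ be the unit disc, $A\equiv0$ and $r=\delta=1/4$. For all $M\ge2$ and $\ep\le1/(2M)$ there is a Lipschitz map $u$ with $|u|=\min(|x|/\ep,1)$ such that every collection satisfying items 1 and 2 of Theorem \ref{T1} has $D=1$ and
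\begin{equation}\label{example}
N^2\le CM,\qquad F^r_\ep(V)\le\frac12N^2+\pi\log\frac1{\ep M}+C .
\end{equation}
\end{prop}

By the first part, $X$ is comparable to $D+\inf Q$. In the second part, \eqref{sharp} and \eqref{example} together force $1+N^2$ to be comparable to $M$. Hence \eqref{sharp} is an equality up to $O(1)$ for arbitrarily large $N$. The coefficient $1/2$ cannot be raised, and the power $N^2$ inside the logarithm cannot be lowered.

\subsection{Plan}

Section \ref{S2} sets up the ball construction, with the growth rule of Jerrard \cite{j}. Other adaptations of it, to magnetic fields and to convex integrands, are in \cite{ss2} and \cite{iv}.

Section \ref{S3} contains the idea behind Theorem \ref{T2}. We subtract from $|\nabla_Au|$ its mean on the set $E$ that tests the Lorentz norm, which removes exactly $\frac12|E|^{-1}(\int_E|\nabla_Au|)^2$ from the energy. We then bound what remains from below on circles.

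In Section \ref{S4} we follow each of the $D$ units of degree backwards through the construction to select the points $a_k$.

Section \ref{S5} proves the theorems and the corollary. The proof of Theorem \ref{T1} uses the completion of the square from \cite{st}. Section \ref{S6} proves Proposition \ref{opt}.

\section{The vortex balls construction}\label{S2}

\subsection{The initial balls}

We write $r(\B)$ for the sum of the radii in a collection $\B$. Two closed balls that meet are contained in one whose radius is the sum of theirs \cite[Lemma 2.1]{st}. Repeating this turns any finite collection into a disjoint one, in which the radius of each ball is the sum of the radii of the original balls it contains. We call this \emph{merging}. The next lemma is a standard consequence of the co-area formula; compare \cite[Section 4.4]{ss}.

\begin{lem}\label{cover}
If $\phi:\R^2\to\R$ is Lipschitz with compact support, then $\{\phi\ge1\}$ can be covered by finitely many disjoint closed balls of total radius at most $\int|\nabla\phi|$.
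\end{lem}
\begin{proof}
Mollify $\phi$ to get $\psi\in C_c^\infty$ with $|\psi-\phi|<1/4$ and $\int|\nabla\psi|\le\int|\nabla\phi|$. By the co-area formula and Sard's theorem, some regular value $y\in(1/4,3/4)$ has $\Hh(\{\psi=y\})\le2\int|\nabla\phi|$. This level set is a finite union of closed curves. Enclose each one in a ball whose radius is half its length, and merge. The complement of the resulting balls is connected and unbounded and misses $\{\psi=y\}$. So $\psi<y$, and hence $\phi<1$, on that complement.
\end{proof}

Apply the lemma to
\[
\phi=\min\Big\{1,\Big(\frac2\delta|1-\rho|-1\Big)_+\Big\}\cdot\min\Big\{1,\Big(\frac2\ep\dist(x,\R^2\setminus\Omega)-1\Big)_+\Big\}.
\]
Wherever $\phi\ne0$ we have $1\le2|1-\rho^2|/\delta$, so almost everywhere
\[
|\nabla\phi|\le\frac4{\delta^2}|1-\rho^2|\,|\nabla\rho|+\frac{8}{\ep\delta^2}(1-\rho^2)^2\le\frac{C\ep}{\delta^2}\Big(\frac12|\nabla\rho|^2+W\Big).
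\]
This gives a disjoint collection $\K$ that covers $\{x\in\Omega_\ep:|\rho-1|\ge\delta\}$, with $r(\K)\le C\ep\delta^{-2}F_\ep(|u|,\Omega)$. Let $\Omega'$ be the open set obtained from $\Omega_\ep$ by removing those balls of $\K$ that are not contained in $\Omega_\ep$.

If $K\in\K$ is contained in $\Omega_\ep$, then $\rho\ge3/4$ on $\partial K$. We may therefore apply Lemma \ref{cover} to $\one_K\min\{1,(3-4\rho)_+\}$. It covers $K\cap\{\rho\le1/2\}$ by balls of total radius at most $4\int_{K\cap\{\rho<3/4\}}|\nabla\rho|$, and we discard those that miss $K$. Merge the balls obtained in this way from all such $K$, and call the result $\B(0)$. It covers $\Omega'\cap\{\rho\le1/2\}$.

We will often use the elementary inequalities
\begin{equation}\label{low}
W\ge\frac1{21\ep^2}\quad\text{and}\quad g\le4\ep\Big(\frac12g^2+W\Big)\qquad\text{on }\{\rho<3/4\},
\end{equation}
\begin{equation}\label{high}
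\frac{|1-\rho|}{\rho}\,g\le\frac43|1-\rho^2|\,g\le2\ep\Big(\frac12g^2+W\Big)\qquad\text{on }\{\rho\ge1/2\}.
\end{equation}
They hold for any $g\ge0$, because $\frac12g^2+W\ge g\sqrt{2W}$. By \eqref{low}, $r(\B(0))\le16\ep F_\ep(|u|,\Omega)$. We fix $C_0$ so large that $r(\K)<r/2$ and $r(\B(0))<r/2$.

\subsection{Ball growth}

For the balls constructed below, set $d_B=\deg(u,\partial B)$ if $B\subset\Omega'$ and $d_B=0$ otherwise. Each collection will be disjoint and will cover $\B(0)$. Hence $\rho\ge1/2$ on $\partial B$ when $B\subset\Omega'$, and the degree of such a ball is the sum of the degrees of the balls of any earlier collection that it contains.

\begin{lem}\label{growth}
There are $s_*\ge0$ and collections $\B(s)$ of disjoint closed balls, for $0\le s\le s_*$, with the following properties.

1. Every $B\in\B(s)$ has $r(B)\ge s|d_B|$. We call $B$ \emph{active} if equality holds.

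2. Except at finitely many times, each active ball keeps its center and degree and its radius grows at speed $|d_B|$, while the other balls do not move. The only discontinuous changes of the collection are mergings at the exceptional times.

3. Either $r(\B(s_*))=r/2$, or $r(\B(s_*))<r/2$ and all degrees in $\B(s_*)$ vanish.
\end{lem}
\begin{proof}
Let the balls evolve by rule 2 until a ball becomes active, an active ball reaches $\partial\Omega'$, or two balls touch. Merge if necessary, and resume. A ball $B$ formed from balls $B_j$ has $|d_B|\le\sum|d_{B_j}|$ and $r(B)=\sum r(B_j)$, so item 1 persists.

Each merging lowers the number of balls. Between mergings a ball becomes active at most once and reaches $\partial\Omega'$ at most once, after which its degree is zero. So there are finitely many exceptional times. The total radius is continuous, and it is at least $s$ as long as some degree is nonzero. Hence one of the alternatives in item 3 occurs by time $r/2$.
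\end{proof}

\subsection{The final balls}\label{final}

Add to $\B(s_*)$ and $\K$ one arbitrary ball that brings the total radius to $r$, and merge. The result is the collection $\B$, and it satisfies items 1 and 2 of Theorem \ref{T1}. A ball of $\B$ contained in $\Omega_\ep$ either contains or misses each ball of $\K$, so it lies in $\Omega'$. Thus the two definitions of $d_B$ agree on $\B$.

Assume from now on that $D\ne0$, so that $r(\B(s_*))=r/2$. For $B\in\B$, let $w_B$ be twice the total radius of the balls of $\B(s_*)$ inside $B$. Then
\begin{equation}\label{wB}
2s_*|d_B|\le w_B\le2r(B),\qquad\sum_{B\in\B}w_B=r .
\end{equation}

We will prove the estimates directly for a subcollection $\B'$ as in Theorem \ref{T3}; the choice $\B'=\B$ gives Theorems \ref{T1} and \ref{T2}. \emph{Until the end of Section \ref{pf2} we fix $\B'$ with $D'\neq0$, write $\B,V,D,r$ for $\B',V',D',r'$, and keep in $\B(s)$ only the balls that lie in a ball of $\B'$.} Put
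\[
\ell=\frac r{2D},\qquad\kappa=700\ep,\qquad\omega(s)=\frac1{s+\kappa},\qquad\Lambda=\int_0^\ell\omega\ \ge\ \log\frac{r}{1400\,\ep D},
\]
\[
Z=V\cap\{\rho<3/4\},\qquad H=\sqrt\pi\,\|h\|_{L^2(V)}.
\]
Let $R(s)=r(\B(s))$, and let $\A(s)$ be the set of active balls at time $s$. For $s>s_*$ set $R(s)=r/2$ and $\A(s)=\varnothing$. The function $R$ is continuous and piecewise affine, and $R'(s)=\sum_{B\in\A(s)}|d_B|$ almost everywhere.

By additivity of the degree, $\sum_{B\in\B(s)}|d_B|\ge D$ for $s\le s_*$. Item 1 of Lemma \ref{growth} then gives $s_*\le\ell$ and
\begin{equation}\label{RDs}
R(s)\ge Ds\quad\text{on }[0,\ell],\qquad R(\ell)=D\ell .
\end{equation}
Integration by parts shows that, for any Lipschitz function $\lambda$,
\begin{equation}\label{parts}
\lambda(0)R(0)+\int_0^\ell\lambda R'=D\int_0^\ell\lambda+\int_0^\ell(-\lambda')\,(R-Ds)\,ds .
\end{equation}
The boundaries of the active balls sweep out disjoint annuli in $V$. So for $g\ge0$,
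\begin{equation}\label{sweep}
\int_0^\ell\sum_{B\in\A(s)}|d_B|\int_{\partial B}g\ ds\le\int_Vg .
\end{equation}
Finally, each ball used to form $\B(0)$ meets the ball $K$ it came from, so the two end up in the same final ball. Since $|\nabla\rho|\le|\nabla_Au|$, this gives
\begin{equation}\label{R0}
R(0)\le4\int_Z|\nabla_Au| .
\end{equation}

\section{Lower bounds on circles and initial balls}\label{S3}

Where $u\neq0$ we write locally $u=\rho v$ with $v=e^{i\varphi}$, and we set $\xi=\nabla\varphi-A$. Then $\nabla_Au=v(\nabla\rho+i\rho\xi)$. Let $\tau$ be the counterclockwise unit tangent. By Stokes' theorem and the Cauchy-Schwarz inequality, for almost every $s$ and every $B\in\A(s)$,
\begin{equation}\label{circ}
\Big|\int_{\partial B}\xi\cdot\tau-2\pi d_B\Big|=\Big|\int_Bh\Big|\le s|d_B|H .
\end{equation}

Fix a measurable set $E\subset V$ and a number $t\ge0$, and define
\[
g=\big|\,|\nabla_Au|-t\one_E\big|,\qquad\tilde e=\frac12g^2+W,\qquad\hat e=\Big(1-\frac12\one_Z\Big)\tilde e .
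\]
For $t=0$ we have $\tilde e=e_\ep$. We spend $\hat e$ on the circles and reserve $\frac12\int_Z\tilde e$ for the initial balls.

\begin{lem}\label{circle}
For almost every $s$ and every $B\in\A(s)$, the quantities
\[
I=\frac1{|d_B|}\int_{\partial B}\hat e+H,\qquad J=\frac{2t}{|d_B|}\Hh(E\cap\partial B)
\]
satisfy $(s+\kappa)I+J\ge\pi$ and $J\le4\pi ts$.
\end{lem}
\begin{proof}
On $\partial B$ we have $\rho\ge1/2$, so $|\xi|\le|\nabla_Au|/\rho\le g/\rho+2t\one_E$. Outside $Z$, \eqref{high} gives
\[
\frac g\rho\le g+2\ep\tilde e\le\frac1{2s}+(s+2\ep)\hat e .
\]
On $Z$, \eqref{low} gives $g/\rho\le2g\le8\ep\tilde e=16\ep\hat e$. In both cases
\[
|\xi|\le\frac1{2s}+(s+\kappa)\hat e+2t\one_E .
\]
Integrate over $\partial B$, which has length $2\pi s|d_B|$, and use \eqref{circ}:
\[
2\pi|d_B|-s|d_B|H\le\pi|d_B|+(s+\kappa)\int_{\partial B}\hat e+2t\Hh(E\cap\partial B).
\]
Division by $|d_B|$ gives the first claim. The second follows from the length of $\partial B$.
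\end{proof}

\begin{lem}\label{init}
We have $R(0)\le16\ep\int_Z\tilde e+4t|E|$. If $t\le1/\ep$, then also $R(0)\le100\ep\int_Z\tilde e$.
\end{lem}
\begin{proof}
By \eqref{R0} and \eqref{low},
\[
R(0)\le4\int_Zg+4t|E\cap Z|\le16\ep\int_Z\tilde e+4t|E\cap Z| .
\]
For the second claim use $|Z|\le21\ep^2\int_ZW$.
\end{proof}

\section{Degree analysis and selection of the points}\label{S4}

\subsection{Marked balls}

Take $D$ marks, numbered $k=1,\dots,D$. Give $|d_B|$ of them to each final ball $B$, and let $\sigma_k$ be the sign of the degree of the ball that receives mark $k$. We pass the marks to $\B(s_*)$ and then backwards in time, keeping the following rule:
\begin{center}
a ball $B$ carries at most $|d_B|$ marks, all with the sign of $d_B$.
\end{center}
This is possible. A marked ball lies in $\Omega'$, so its degree is the sum of the degrees of the balls it was formed from. Those having the same sign therefore have room for all its marks.

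Let $B_k(s)\in\B(s)$ be the ball carrying mark $k$; it increases with $s$. Since $B_k(0)$ has nonzero degree, it contains a zero of $u$, which we call $a_k$. Define
\[
S_k=\{s\in(0,s_*):B_k(s)\text{ is active and has degree }\pm1\},\qquad r_k=|S_k|\le\ell .
\]
For $s\in S_k$, the ball $B_k(s)$ has radius $s$ and degree $\sigma_k$, and it carries no other mark. We will use the subset
\[
T_k=\{s\in S_k:\ |S_k\cap(0,s)|>\ep\ \text{ and }\ s<r_k/2\}.
\]

\begin{lem}\label{discs}
The open discs $B(a_k,r_k)$ are pairwise disjoint and lie in $V$. If $s\in T_k$, then $s>\ep$, and the circle $\partial B_k(s)$ surrounds $a_k$ and lies in $\{\ep<|x-a_k|<r_k\}$. Moreover $\int_{S_k\setminus T_k}\omega\le3$.
\end{lem}
\begin{proof}
The function $s\mapsto\dist(a_k,\partial B_k(s))$ is nondecreasing, and it has derivative $1$ almost everywhere on $S_k$. Therefore
\begin{equation}\label{dist}
\dist(a_k,\partial B_k(s))\ge|S_k\cap(0,s)| .
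\end{equation}
It follows that $B(a_k,r_k)\subset\bigcup_{s\in S_k}B_k(s)\subset V$.

Let $j\ne k$, $s\in S_k$ and $s'\in S_j$, and say $s\le s'$. Then $B_k(s)\subset B_k(s')$, and $B_k(s')\ne B_j(s')$ because the latter carries only one mark. So $B_k(s)$ and $B_j(s')$ are disjoint, and hence so are the discs.

For $s\in T_k$, the distance from $a_k$ to any point of $\partial B_k(s)$ exceeds $\ep$ by \eqref{dist}, and it is at most $2s<r_k$. Finally, the first condition in the definition of $T_k$ removes a set of measure at most $\ep$, on which $\omega\le1/\ep$. The second removes a set of measure at most $r_k$, on which $\omega\le2/r_k$.
\end{proof}

\subsection{Counting the good scales}

We now show that the sets $S_k$ contain all scales up to $\ell$, apart from a loss controlled by the excess. It is convenient to work with
\[
Y=\int_Ve_\ep+rH-\pi D\Lambda+D .
\]

\begin{prop}\label{count}
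We have $D\le Y\le X$ and $r^2\int_Vh^2\le CX$. Moreover,
\begin{equation}\label{good}
\sum_{k=1}^D\int_{T_k}\omega\ge D\Lambda-CY,\qquad s_*+\kappa\ge\frac r{8Y}.
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: the quantities controlled by $Y$.} At time $s$, let $m_1(s)$ be the number of marked active balls of degree $\pm1$, and let $m_0(s)$ be the number of unmarked ones. Let $m_2(s)$ be the sum of $|d_B|$ over the active balls with $|d_B|\ge2$. Then $R'=m_0+m_1+m_2$ and $m_1=\sum_k\one_{S_k}$.

Lemma \ref{circle} with $t=0$ implies $\int_{\partial B}\hat e\ge\min(|d_B|,2)(\pi\omega(s)-H)$. By \eqref{sweep} and $\int R'\le r/2$,
\[
\int_V\hat e\ge\pi\int_0^\ell\omega\,(R'+m_2)-rH .
\]
Lemma \ref{init} gives $\frac12\int_Ze_\ep\ge R(0)/(32\ep)\ge2\pi\omega(0)R(0)$. Add these two inequalities and use \eqref{parts} with $\lambda=\omega$:
\begin{equation}\label{slack}
Y-D\ \ge\ \pi\Big(\omega(0)R(0)+\int_0^\ell\omega m_2+\int_0^\ell\omega^2(R-Ds)\,ds\Big).
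\end{equation}
By \eqref{RDs} all three terms on the right are nonnegative, so $Y\ge D$. Since $\log1400<7.25$,
\[
X-Y\ge\frac{r^2}2\int_Vh^2-rH+(1.75\pi-1)D\ge\frac12\big(r\|h\|_{L^2(V)}-\sqrt\pi\big)^2 .
\]
This proves $Y\le X$ and the bound on $h$.

\emph{Step 2: unmarked balls.} The marked balls have total radius at least $Ds$, so $R(s)-Ds\ge s\,m_0(s)$ on $[0,\ell]$. For $s\ge\kappa$ this gives $\omega m_0\le2\omega^2(R-Ds)$. For the remaining times we use
\[
\int_0^\kappa\omega m_0\le\frac1\kappa\int_0^\kappa R'\le\frac{R(\kappa)}\kappa .
\]
If $\ell\le2\kappa$, then $R(\kappa)\le D\ell\le2D\kappa$. If $\ell>2\kappa$, then \eqref{slack} gives
\[
Y\ge\int_\kappa^{2\kappa}\omega^2(R-Ds)\,ds\ge\frac{R(\kappa)-2D\kappa}{6\kappa}.
\]
In both cases $R(\kappa)/\kappa\le8Y$. We conclude that $\int_0^\ell\omega m_0\le CY$.

\emph{Step 3: conclusion.} By \eqref{parts}, $\int_0^\ell\omega R'\ge D\Lambda-\omega(0)R(0)$. Together with \eqref{slack} and Step 2, this yields
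\[
\sum_k\int_{S_k}\omega=\int_0^\ell\omega\,(R'-m_0-m_2)\ge D\Lambda-CY .
\]
By Lemma \ref{discs}, replacing $S_k$ with $T_k$ costs at most $3D\le3Y$. This is the first part of \eqref{good}.

The second part is clear if $s_*+\kappa>\ell/4=r/(8D)$. Otherwise the interval $[s_*,2s_*+\kappa]$ lies in $[0,\ell/2]$, and on it $R-Ds\ge r/4$. The integral of $\omega^2$ over this interval is $1/(2(s_*+\kappa))$, so \eqref{slack} gives $Y\ge r/(8(s_*+\kappa))$.
\end{proof}

\section{Proof of the main results}\label{S5}

\subsection{Proof of Theorem \ref{T1}}

Take $a_k,\sigma_k,r_k$ from Section \ref{S4}. In view of Lemma \ref{discs} and Proposition \ref{count}, it remains to prove \eqref{stab}. We first compare $\nabla_Au$ with an auxiliary field $\tilde G$, which equals $\sigma_k\tau/s$ on $\partial B_k(s)$ for $s\in T_k$ and vanishes elsewhere. Set
\[
e'=\frac12|\nabla_Au-iv\tilde G|^2+W,
\]
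with $e'=e_\ep$ where $\tilde G=0$.

\emph{Step 1: completing the square.} On $\partial B_k(s)$ with $s\in T_k$, inequality \eqref{high} gives $|1-\rho|\,|\xi|\le2\ep e_\ep$. Hence
\[
e'=e_\ep-\rho\,\xi\cdot\tilde G+\frac1{2s^2}\le\Big(1+\frac{2\ep}s\Big)e_\ep-\xi\cdot\tilde G+\frac1{2s^2}.
\]
By \eqref{circ}, the integral of $\xi\cdot\tilde G$ over the circle is at least $2\pi/s-H$. Since $s>\ep$, we obtain
\[
\int_{\partial B_k(s)}e_\ep\ge\frac13\int_{\partial B_k(s)}e'+\pi\omega(s)-H .
\]
Integrate over $s\in T_k$, sum over $k$, and add the energy in the rest of $V$. As $\sum|T_k|\le D\ell=r/2$, \eqref{good} yields
\begin{equation}\label{eprime}
\frac13\int_Ve'\le\int_Ve_\ep+rH-\pi\sum_k\int_{T_k}\omega\le CY .
\end{equation}

\emph{Step 2: recentering.} By Lemma \ref{discs}, for $s\in T_k$ the circle $\partial B_k(s)$ surrounds $a_k$ and lies in the $k$-th annulus of \eqref{Gdef}. The circulation of $G$ along it is therefore exactly $2\pi\sigma_k$, wherever its center may be. Consequently
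\[
\int G\cdot\tilde G=2\pi\sum_k\int_{T_k}\frac{ds}s=\int|\tilde G|^2 .
\]
Since $\log_+(r_k/\ep)\le\Lambda+\log700$ and $1/s\ge\omega(s)$, \eqref{good} gives
\begin{equation}\label{GG}
\int|G-\tilde G|^2=\int|G|^2-\int|\tilde G|^2=2\pi\sum_k\Big(\log_+\frac{r_k}\ep-\int_{T_k}\frac{ds}s\Big)\le CY .
\end{equation}

\emph{Step 3: conclusion.} Both $|G|$ and $|\tilde G|$ are at most $1/\ep$. Also $(1-\rho)^2\le4\ep^2W$ and $\rho^2\le2+4\ep^2W$. So the inequality
\[
|\nabla_Au-iuG|\le|\nabla_Au-iv\tilde G|+|1-\rho|\,|\tilde G|+\rho\,|G-\tilde G|
\]
implies $|\nabla_Au-iuG|^2+W\le C(e'+|G-\tilde G|^2)$. By \eqref{eprime}, \eqref{GG} and Proposition \ref{count}, the integral in \eqref{stab} is at most $CX$.

Finally, $\omega$ is decreasing and $|T_k|\le r_k$, so $\int_{T_k}\omega\le\log(1+r_k/\kappa)$. Thus
\[
\sum_k\log\frac{\ep+r/D}{\ep+r_k}\le\sum_k\Big(\Lambda-\int_{T_k}\omega+\log1400\Big)\le CX .\eqno\qed
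\]

\subsection{Proof of Theorem \ref{T2}}\label{pf2}

If $N=0$, then \eqref{sharp} follows from $X\ge0$. Otherwise, let $E\subset V$ have positive measure, and suppose that the mean $t$ of $|\nabla_Au|$ on $E$ is positive. The supremum of $t^2|E|$ over such sets is $N^2$. With the notation of Section \ref{S3},
\begin{equation}\label{remove}
\int_V\tilde e=\int_Ve_\ep-\frac12t^2|E| .
\end{equation}
Define
\[
M=1+\frac{t^2|E|}D,\qquad b_0=\max\Big(\frac1t,\kappa\Big),\qquad b=Mb_0 .
\]
Since $b\ge M/t$, we have $t|E|/b\le D$. We will use the positive, nonincreasing, Lipschitz weight
\[
\lambda(s)=\max\Big\{\frac\pi{s+\kappa}-4\pi t,\ \frac\pi{\max(s+\kappa,b)}\Big\}.
\]

\emph{Step 1: the circles.} Lemma \ref{circle} gives both
\[
I\ge\frac{\pi-J}{s+\kappa}\ge\frac\pi{s+\kappa}-4\pi t
\qquad\text{and}\qquad
I+\frac Jb\ge\frac{(s+\kappa)I+J}{\max(s+\kappa,b)}\ge\frac\pi{\max(s+\kappa,b)} .
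\]
Hence $I+J/b\ge\lambda(s)$. Multiply by $|d_B|$, sum over $\A(s)$ and integrate in $s$. By \eqref{sweep}, applied to $\hat e$ and to $\one_E$,
\begin{equation}\label{s1}
\int_0^\ell\lambda R'\le\int_V\hat e+\frac{rH}2+\frac{2t|E|}b\le\int_V\hat e+\frac{rH}2+2D .
\end{equation}

\emph{Step 2: the initial balls.} We always have $\lambda(0)\le\pi/\kappa$. If $t\le1/\ep$, we use the second bound of Lemma \ref{init} and $100\pi/700<1/2$. If $t>1/\ep$, then $\lambda(0)=\pi/b$, and we use the first bound. In either case
\begin{equation}\label{s2}
\lambda(0)R(0)\le\frac12\int_Z\tilde e+\frac{4\pi t|E|}b\le\frac12\int_Z\tilde e+4\pi D .
\end{equation}

\emph{Step 3: summation.} The difference $\pi\omega-\lambda$ is at most $4\pi t$ where $s+\kappa\le b_0$, and this set has length at most $1/t$. It is at most $\pi\omega$ where $b_0<s+\kappa<b$, and it vanishes where $s+\kappa\ge b$. Therefore
\[
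\int_0^\ell\lambda\ge\pi(\Lambda-4-\log M).
\]
The last term in \eqref{parts} is nonnegative. Adding \eqref{s1} and \eqref{s2} thus gives
\[
\int_V\tilde e+\frac{rH}2+(2+4\pi)D\ge\pi D(\Lambda-4-\log M).
\]
Now use \eqref{remove}, the bound $DM\le D+N^2$, and $\frac12rH\le\frac{r^2}2\int_Vh^2+\frac\pi8$. Since $\log1400+8+\frac2\pi+\frac18<17$, we arrive at
\[
F^r_\ep(V)\ge\frac12t^2|E|+\pi D\Big(\log\frac r{\ep(D+N^2)}-17\Big).
\]
Taking the supremum over $E$ proves \eqref{sharp}.

For $y\ge0$ and $\eta\in(0,1]$ we have $\log(1+y)\le\log\frac{2\pi}\eta+\frac{\eta y}{2\pi}$. With $y=N^2/D$, this turns \eqref{sharp} into \eqref{eta}.

Lastly, let $N_\Omega=\|\nabla_Au\|_{\lti(\Omega)}$; we may assume that $F^r_\ep(\Omega)<\infty$. Splitting a test set into its parts inside and outside $V$ and applying the Cauchy-Schwarz inequality gives $N_\Omega^2\le N^2+\int_{\Omega\setminus V}|\nabla_Au|^2$. Hence
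\begin{equation}\label{extend}
N\le N_\Omega,\qquad F_\ep^r(V)-\frac12N^2\le F_\ep^r(\Omega)-\frac12N_\Omega^2 .
\end{equation}
So \eqref{sharp}, and with it \eqref{eta}, holds on $\Omega$. \qed

\subsection{Proof of Theorem \ref{T3} and the corollary}

\begin{proof}[Proof of Theorem \ref{T3}]
The two preceding proofs were carried out for an arbitrary subcollection. The bounds \eqref{weights} follow from \eqref{wB} and the second part of \eqref{good}, applied to the full collection.
\end{proof}

\begin{proof}[Proof of Corollary \ref{scale}]
Consider the function $1/\max(|x|,\ep)$ on $D$ disjoint copies of $B(0,r/D)$. Its decreasing rearrangement is
\[
\Gamma(m)=\sqrt{\frac{\pi D}{\max(m,m_-)}}\ \one_{\{m<m_+\}},\qquad m_-=\pi D\ep^2,\quad m_+=\pi r^2/D .
\]
Its restriction to the annuli $\ep<|x|<r_k$ is equimeasurable with $|G|$. By \eqref{stab}, the omitted part has squared $L^2$ norm
\[
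\pi D+2\pi\sum_k\log\frac{r/D}{\max(r_k,\ep)}\le CX .
\]
Let $f=|\nabla_Au|\one_V$. On $V$ we have $\big|f-|G|\big|\le|\nabla_Au-iuG|+2\sqrt W$. Since rearrangement is a contraction in $L^2$, we get $\|f^*-\Gamma\|_{L^2(0,\infty)}\le C\sqrt X$.

Write $P\psi(m)=m^{-1/2}\int_0^m\psi$. The operator $P$ maps $L^2(0,\infty)$ to $L^2(dm/m)$ with norm at most $2$, by Hardy's inequality, and to $L^\infty$ with norm at most $1$. So it maps into each $L^q(dm/m)$, $2\le q\le\infty$, with norm at most $2$.

Direct integration shows that $|P\Gamma-2\sqrt{\pi D}\,\one_{(m_-,m_+)}|$ is at most $\sqrt{\pi D}$ times $\sqrt{m/m_-}$, $\sqrt{m_-/m}$ and $2\sqrt{m_+/m}$ on $(0,m_-)$, $(m_-,m_+)$ and $(m_+,\infty)$ respectively. As $D\le X$, it follows that
\[
\big\|Pf^*-2\sqrt{\pi D}\,\one_{(m_-,m_+)}\big\|_{L^q(dm/m)}\le C\sqrt X,\qquad2\le q\le\infty .
\]
The interval $(m_-,m_+)$ has measure $2L$ for $dm/m$, which proves the first claim. For the second, take $q=2$, restrict to this interval and use $Pf^*\le N$. This gives $N\sqrt{2L}\ge2\sqrt{\pi D}\sqrt{2L}-C\sqrt X$.
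\end{proof}

\section{Optimality}\label{S6}

\subsection{The converse of the stability estimate}

\begin{proof}[Proof of Proposition \ref{opt}, part 1]
Let $e''=\frac12|\nabla_Au-iuG|^2+W$, which equals $e_\ep$ outside the annuli of \eqref{Gdef}. For $\ep<s<r_k$, put $\Sigma=\partial B(a_k,s)$ and $y=\int_\Sigma e''$. We claim that, for almost every such $s$,
\begin{equation}\label{conv}
\int_\Sigma e_\ep\le\frac\pi s+Cy+H+\frac{2\pi\ep^2}{s^3}.
\end{equation}
Let $c_0$ be a small universal constant. If $sy\ge c_0$, the claim follows from $e_\ep\le2e''+\rho^2/s^2\le6e''+2/s^2$.

Suppose that $sy<c_0$. Then $\int_\Sigma|\nabla_Au-iuG|\le\sqrt{4\pi c_0}$, which bounds the oscillation of $\rho$ on $\Sigma$. Also $\min_\Sigma\ep^2W\le c_0$. For $c_0$ small it follows that $\rho\ge1/2$ on $\Sigma$, and that $\zeta=\xi-G$ satisfies $\int_\Sigma|\zeta|\le\pi$. The number $\int_\Sigma\zeta\cdot\tau$ thus lies in $[-\pi,\pi]$, and it is congruent to $-\int_{B(a_k,s)}h$ modulo $2\pi$. Its absolute value is therefore at most $|\int_{B(a_k,s)}h|\le sH$, so $\int_\Sigma\zeta\cdot G\le H$. Moreover,
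\[
e_\ep-e''=\rho^2\Big(\zeta\cdot G+\frac1{2s^2}\Big)\le\zeta\cdot G+\frac1{2s^2}+Ce''+\frac{\ep^2}{s^4},
\]
where we used $|\rho^2-1|=2\ep\sqrt W$, $|\zeta|\le2|\nabla_Au-iuG|$ and $s>\ep$. This proves \eqref{conv}.

Integrate \eqref{conv} and sum over $k$. Since $r_k\le r/D$ and $r\ge\ep D$,
\[
\int_Ve_\ep\le\pi D\log\frac r{\ep D}+CQ+rH+\pi D .
\]
As $r^2\int_Vh^2\le Q$ and $rH\le Q+1$, we conclude that $X\le C(D+Q)$.
\end{proof}

\subsection{A vortex with a wall}

\begin{proof}[Proof of Proposition \ref{opt}, part 2]
Use polar coordinates $(s,\theta)$ with $\theta\in[0,2\pi]$. Let $s_0=1/(2M)$ and $\beta(s)=(s-s_0)/(\frac12-s_0)$. Define
\[
\varphi=\beta\theta+\min\Big\{\frac{s\theta}{s_0},\ 2\pi(1-\beta)\Big\}\quad\text{for }s_0\le s\le\tfrac12,\qquad\varphi=\theta\quad\text{for other }s .
\]
The two formulas agree at $s=s_0$ and at $s=1/2$, and $\varphi(s,0)=0$, $\varphi(s,2\pi)=2\pi$. So $u=\min(s/\ep,1)e^{i\varphi}$ is Lipschitz and has a single zero, of degree one, at the origin. In any collection satisfying items 1 and 2, the ball containing the origin lies in $\{s\le1/2\}\subset\Omega_\ep$. Hence $D=1$.

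The wall is the set
\[
E=\{s_0<s<\tfrac12,\ s\theta<2\pi s_0(1-\beta)\}.
\]
It has area $\pi s_0^2(M-1)$, and $\int_Es^{-2}\,dx\le2\pi$. On $E$,
\[
\frac1s\partial_\theta\varphi=\frac1{s_0}+\frac\beta s,\qquad\partial_s\varphi=\beta'\theta+\frac\theta{s_0},\qquad\frac\theta{s_0}\le\frac{2\pi}s .
\]
Thus $\big||\nabla u|-1/s_0\big|\le C/s$ on $E$, and $\int_E(|\nabla u|-1/s_0)^2\le C$. Since the mean minimizes the quadratic deviation,
\[
\int_E|\nabla u|^2\le\frac1{|E|}\Big(\int_E|\nabla u|\Big)^2+C\le N_\Omega^2+C .
\]
On $\{s>s_0\}\setminus E$ we have $|\nabla u|\le C$, and the energy in $\{s<s_0\}$ is at most $\pi\log(s_0/\ep)+C$. Therefore
\[
F_\ep^r(\Omega)\le\frac12N_\Omega^2+\pi\log\frac1{\ep M}+C .
\]
Also $|\nabla u|\le C/s$ outside $E$, so $N_\Omega\le C+\|\nabla u\|_{L^2(E)}\le C\sqrt M$. Now \eqref{example} follows from \eqref{extend}, which holds for any measurable $V\subset\Omega$.
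\end{proof}

\end{document}
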